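\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,url}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\oo}{\mathfrak o}
\newcommand{\I}{\mathcal I}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\dd}{d}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Hurwitz's theorem for $4\times4$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Hurwitz constant of real $4\times4$ matrices for the Euclidean norms. For every such matrix $\theta$, the inequality $\|q\|\,\|\theta q-p\|<2/\sqrt5$ has infinitely many solutions $p,q\in\Z^4$, and $2/\sqrt5$ cannot be replaced by a smaller number. The only critical lattice is the ring of icosians, and the matrices that come close to the bound are equivalent to the golden ratio times the identity. We also obtain the Hurwitz constants of infinitely many quaternion orders. The proof follows an orbit of the diagonal flow through Voronoi's perfect domains and uses the classification of perfect forms in dimensions $7$ and $8$.
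\end{abstract}

\noindent\textit{Keywords --} Diophantine approximation, Hurwitz constant, diagonal flow, perfect forms\\
\textit{MSC-2020 --} 11J13, 11J06, 11H06, 11H55, 37A17

\section{Introduction}

In 1891, Adolf Hurwitz \cite{Hur} proved that every real number $\theta$ satisfies
\[
\liminf_{q\to\infty}q\dd(q\theta,\Z)\le\frac1{\sqrt5},
\]
with equality for the golden ratio $\varphi=\frac{1+\sqrt5}2$. For systems of linear forms, the corresponding problem is to find
\[
H_{d,c}=\sup_{\theta\in\M_{d,c}(\R)}\ \liminf_{q\in\Z^c,\ \|q\|\to\infty}\|q\|^c\dd(\theta q,\Z^d)^d .
\]
In 1946, Davenport and Mahler \cite{DM} showed that $H_{2,1}=H_{1,2}=2/\sqrt{23}$ for the Euclidean norms. To our knowledge, no other value has been found since, in any dimension and for any norms; see the recent account of Kleinbock \cite{Kl}. For the supremum norm, it is not even known whether Cassels' bound $H_{2,1}\ge2/7$ is sharp \cite{Cas}.

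Typical matrices are much better understood. Cheung and Chevallier \cite{CC} extended the theorems of L\'evy--Khintchin and of Doeblin, Bosma, Jager and Wiedijk to the best approximations of almost all matrices, for the Euclidean norms. Our aim is to extend Hurwitz's theorem, which concerns all matrices, in the same setting and for $d=c=4$. From now on all norms are the standard Euclidean ones. For $\theta\in\M_4(\R)$ we put
\[
\kappa(\theta)=\liminf_{q\in\Z^4,\ \|q\|\to\infty}\|q\|\dd(\theta q,\Z^4).
\]

\begin{Theorem}\label{thm:hurwitz}
Every $\theta\in\M_4(\R)$ satisfies $\kappa(\theta)<2/\sqrt5$, and
\[
\sup_\theta\kappa(\theta)=\frac2{\sqrt5}.
\]
In particular $H_{4,4}=16/25$.
\end{Theorem}

As in dimension one, the golden ratio accounts for all the worst cases.

\begin{Theorem}\label{thm:isolation}
There exists $\varepsilon>0$ such that every $\theta$ with $\kappa(\theta)>2/\sqrt5-\varepsilon$ has the form
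\[
\theta=(U_1+\varphi V_1)^{-1}(U_2+\varphi V_2),\qquad
\begin{pmatrix}U_1&U_2\\V_1&V_2\end{pmatrix}\in\GL(8,\Z).
\]
\end{Theorem}

Both results come from a theorem about lattices. Let $\Lambda_\I\subset\R^4\times\R^4$ be the ring of icosians, scaled to have covolume $1$ (see Section \ref{sec:icosians}).

\begin{Theorem}\label{thm:lattice}
Every lattice of covolume $1$ in $\R^4\times\R^4$ contains a nonzero vector $(x,y)$ with $\|x\|\,\|y\|<2/\sqrt5$, unless it is the image of $\Lambda_\I$ under a similarity of each factor. For $\Lambda_\I$ the minimum of $\|x\|\,\|y\|$ is $2/\sqrt5$.
\end{Theorem}

Quaternions are special $4\times4$ matrices, and this gives further exact constants.

\begin{Corollary}\label{cor:quat}
Let $\mathcal O\subset\mathbb H$ be a maximal order in a definite quaternion algebra over $\Q$ of reduced discriminant $D$. For every $\xi\in\mathbb H$,
\[
\liminf_{q\in\mathcal O,\ |q|\to\infty}|q|\dd(\xi q,\mathcal O)\le\sqrt{D/5}.
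\]
If no prime factor of $D$ is congruent to $\pm1$ modulo $5$, then equality holds for some $\xi$.
\end{Corollary}

For $D=2$, the inequality is due to Speiser \cite{Spe} and its sharpness to A. L. Schmidt \cite{ASch}. Schmidt, and later Vulakh \cite{Vul}, found constants of this kind by following geodesics through tessellations of hyperbolic spaces. Our proof uses the same idea in the space of quadratic forms, with Voronoi's tessellation.

Blichfeldt's value $\gamma_8=2$ of the Hermite constant gives $\kappa\le1$. This uses only one lattice on an orbit of the diagonal flow, and the gain comes from the motion. The transversal of \cite{CC} records the times at which the shortest vector changes. We look instead at the times at which the perfect form attached to the lattice by Voronoi's reduction changes. For an orbit that would contradict Theorem \ref{thm:lattice}, such a change must exchange two copies of $E_8$. Venkov's spherical design identities \cite{Ven} leave three relative positions for these two copies. Two of them are incompatible with the direction of the flow, and the third one produces the icosians.

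The proof relies on the computer-assisted classification of perfect forms in dimensions $7$ and $8$. What we take from it is stated in Theorem \ref{thm:classification}. All other computations can be checked by hand.

\medskip
{\bf Overview of the paper.} Section 2 fixes the notation. Section 3 recalls Voronoi's theory and lists the perfect forms that can occur. Section 4 studies pairs of copies of $E_7$ and of $E_8$. Theorem \ref{thm:lattice} is proved in Section 5. Theorems \ref{thm:hurwitz} and \ref{thm:isolation} and the corollary are deduced in Section 6. Section 7 contains some questions.

\section{Notation}

\subsection{Vectors and lattices}

For $X=(X_+,X_-)\in\R^4\times\R^4$, write $|X|_\pm=\|X_\pm\|$. Let $\mathcal L_8$ be the space of lattices of covolume $1$, and put
\[
g_t=\begin{pmatrix}e^{t/2}I_4&0\\0&e^{-t/2}I_4\end{pmatrix},\qquad
M_\theta=\begin{pmatrix}I_4&-\theta\\0&I_4\end{pmatrix},\qquad
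\Lambda_\theta=M_\theta\Z^8 .
\]
Let $\mathcal Z$ be the group of block diagonal matrices of determinant $\pm1$ whose two blocks are similarities. For a lattice $\Lambda$, put
\[
\delta(\Lambda)=\inf_{X\in\Lambda\setminus\{0\}}|X|_+|X|_-,\qquad
\kappa(\Lambda)=\liminf_{X\in\Lambda,\ |X|_-\to\infty}|X|_+|X|_- .
\]
Thus $\kappa(\Lambda_\theta)=\kappa(\theta)$.

\subsection{Quadratic forms}

We identify a quadratic form with its symmetric matrix, and we write $\|Z\|^2=\tr Z^2$. The determinant of a form on a lattice is that of its Gram matrix. An \emph{$E_n$-form} is a form on $\Z^n$ isometric to the root lattice $E_n$. Its \emph{roots} are the vectors at which it takes the value $2$.

The roots of $D_4$ and $E_7$ are spherical $5$-designs, and those of $E_8$ are a $7$-design \cite{Ven}. Let $\langle\cdot\rangle$ denote the mean over the unit vectors $\omega=r/\sqrt2$, where $r$ is a root. In orthonormal coordinates, for these three lattices,
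\begin{equation}\label{eq:design4}
n(n+2)\,\langle Y(\omega)Z(\omega)\rangle=\tr Y\tr Z+2\tr YZ,
\end{equation}
where $n$ is the rank. For $E_8$ we also have
\begin{equation}\label{eq:design6}
960\,\langle Y(\omega)Z(\omega)^2\rangle=\tr Y\,\big((\tr Z)^2+2\tr Z^2\big)+4\tr Z\tr YZ+8\tr YZ^2 .
\end{equation}

\subsection{Numerical values}

Throughout, $\Delta=(5/4)^4=625/256$. We have
\[
\ln\Delta<0.893,\qquad\ln(\Delta/2)<0.1995,\qquad\ln(4\Delta/9)<0.0817 .
\]
For $a>0$, put
\[
\psi(a)=\ln a+\frac1a-1,\qquad\chi(a)=a-1-\ln a .
\]
Both functions vanish at $1$, decrease on $]0,1]$ and increase on $[1,\infty[$. The function $x\mapsto\psi(e^x)$ is convex. We shall use the following lower bounds:
\[
\begin{array}{c|ccccccc}
a&1/3&1/2&2/3&0.871&1.55&2&4\\\hline
\psi(a)>&0.9&0.306&0.094&0.0099&0.083&0.193&0.636
\end{array}
\]
Since $\chi'(a)/\psi'(a)=a$, the ratio $\chi/\psi$ is increasing. Therefore
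\begin{equation}\label{eq:ratio}
\chi/\psi\le1,\ 1.34,\ 1.59,\ 2.54\quad\text{for}\quad a\le1,\ 1.55,\ 2,\ 4\quad\text{respectively.}
\end{equation}

\subsection{The icosians}\label{sec:icosians}

Let $\oo=\Z[\varphi]\subset\R$, and let a prime denote conjugation in $\Q(\sqrt5)$. We call \emph{golden module} a free $\oo$-module of rank $4$ with a totally positive quadratic form $n$, with values in $\oo$, whose polar form $b(x,y)=n(x+y)-n(x)-n(y)$ has unit determinant. By a theorem of Maass \cite{Maa}, there is exactly one golden module up to isometry. It is the ring $\I$ of icosians with its reduced norm.

Let $\sigma_\pm:\I\to\mathbb H=\R^4$ be the two embeddings, so that $\|\sigma_+x\|^2=n(x)$ and $\|\sigma_-x\|^2=n(x)'$. The real form $n+n'$ has determinant $5^4/2^8=\Delta$. Hence
\[
\Lambda_\I=(4/5)^{1/4}\{(\sigma_+x,\sigma_-x):x\in\I\}
\]
has covolume $1$. Since $n(x)n(x)'$ is a positive integer for $x\ne0$, and $n(1)=1$, we have $\delta(\Lambda_\I)=2/\sqrt5$. Multiplication by $\varphi$ preserves $\I$, so the orbit $\mathcal Z\Lambda_\I$ is compact.

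\section{Perfect forms}

\subsection{Leaders}

Let $\mathcal R_n$ be the convex set of forms $A$ such that $A(v)\ge2$ for all nonzero $v\in\Z^n$. Its vertices are the \emph{perfect forms}. A perfect form is determined by its minimal vectors. The local minima of the determinant on $\mathcal R_n$ are the \emph{extreme forms}.

We use the following results of Voronoi (see \cite[Chapter 7]{Mar} or \cite[Chapter 3]{Sch}). There are finitely many perfect forms up to $\GL(n,\Z)$. If $G$ is positive definite, the minimum of $F\mapsto\tr GF$ on $\mathcal R_n$ is attained at a perfect form, and only finitely many perfect forms lie below any given level of this function.

\begin{definition}
A \emph{leader} of $A\in\mathcal R_n$ is a perfect form $F$ that minimizes $\tr A^{-1}F$.
\end{definition}

Since $A$ itself belongs to $\mathcal R_n$, a leader satisfies $\tr A^{-1}F\le n$. Let $B$ be a convex combination of leaders of $A$, and let $a_1,\dots,a_n$ be the eigenvalues of $B^{-1}A$. Then $\sum1/a_i\le n$, and so
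\begin{equation}\label{eq:leader}
\sum_i\psi(a_i)\le\ln\frac{\det A}{\det B}.
\end{equation}
In particular $\det B\le\det A$, with equality only if $A=B$.

The set of forms having a given leader is closed, and these sets are locally finite. Hence, if all the forms on a continuous path in $\mathcal R_n$ have only one leader, this leader is constant.

\subsection{The densest perfect forms}

Let $\epsilon_1,\dots,\epsilon_8$ be the projections of the standard basis of $\R^8$ on the hyperplane $\sum x_i=0$. They satisfy
\[
\|\epsilon_j\|^2=7/8,\qquad\sum_j\epsilon_j=0,\qquad\sum_jZ(\epsilon_j)=\tr Z
\]
for every form $Z$ on this hyperplane. The lattice $E_7$ is generated by the vectors $\epsilon_i-\epsilon_j$ and $\epsilon_1+\epsilon_2+\epsilon_3+\epsilon_4$. Coxeter's lattice $A_8^2$ is given by the form
\begin{equation}\label{eq:coxeter}
F(u,k)=\|u+k\epsilon_1\|^2+\tfrac98k^2,\qquad(u,k)\in E_7\times\Z .
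\end{equation}
It takes integer values, and it has determinant $9/4$ and $142$ minimal vectors.

\begin{theorem}[Classification of perfect forms]\label{thm:classification}
\leavevmode\newline
1. A perfect form in $\mathcal R_7$ with determinant at most $3$ is an $E_7$-form.
\newline
2. An extreme form in $\mathcal R_8$ with determinant at most $\Delta$ is isometric to $E_8$ or to $A_8^2$.
\end{theorem}

Part 1 is read from the table of the $33$ perfect forms \cite{CS}, which Jaquet-Chiffelle proved to be complete \cite{Jaq}. The form that follows $E_7$ is $E_7^*$, with determinant $3.74\ldots$

Part 2 concerns the first entries of the list of $10916$ perfect forms \cite{BM}, proved complete by Dutour Sikiri\'c, Sch\"urmann and Vallentin \cite{DSV}; the extreme ones were identified by Riener \cite{Rie}. It is a comparison of determinants in this list and is not displayed as a theorem in those papers. We quote it and have not recomputed it from the data files. The three highest densities are printed in \cite{MT}, where they were obtained by an independent numerical search. They are $0.2537$, $0.1691$ and $0.1530$, which correspond to the determinants $1$, $9/4$ and about $2.75$, whereas $\Delta=2.44\ldots$

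\begin{lemma}\label{lem:perfect}
A perfect form in $\mathcal R_8$ with determinant at most $\Delta$ is isometric to $E_8$ or to $A_8^2$.
\end{lemma}

\begin{proof}
Let $F$ be a counterexample with the least determinant. If $F$ were its own only leader, it would be a leader of all nearby forms in $\mathcal R_8$, and it would be extreme by \eqref{eq:leader}. So $F$ has a leader $F_0\ne F$. Since $\det F_0<\det F$, the form $F_0$ is of type $E_8$ or $A_8^2$. Let $a_1\ge\dots\ge a_8$ be the eigenvalues of $F_0^{-1}F$. As $F$ is perfect, there is a vector $v$ with $F(v)=2<F_0(v)$.

If $F_0$ is of type $A_8^2$, then $a_8\le2/3$, and $\psi(2/3)>\ln(4\Delta/9)$ contradicts \eqref{eq:leader}. If $F_0$ is of type $E_8$ and $F_0(v)\ge6$, then $\psi(1/3)>\ln\Delta$ gives the same contradiction.

There remains the case where $F_0$ is of type $E_8$ and $F_0(v)=4$. Choose $F_0$-orthonormal coordinates in which $v=2e_1$ and the vectors $e_i\pm e_j$ are roots. Then $F(e_1)=1/2$ and $F(e_1)+F(e_j)\ge2$ for $j>1$, so $\sum a_i\ge11$. On the other hand $\psi(a_8)>0.306$, so that $a_1<4$ by \eqref{eq:leader}. Now \eqref{eq:ratio} gives
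\[
\sum(a_i-1)=\ln\det F+\sum\chi(a_i)\le0.893+\psi(a_8)+2.54\,(0.893-\psi(a_8))<3,
\]
a contradiction.
\end{proof}

\section{Pairs of root lattices}

Let $E\ne E'$ be two $E_n$-forms on $\Z^n$, where $n=7$ or $8$. Put
\[
B=\tfrac12(E+E'),\qquad M=E^{-1}E',\qquad m=\tr M-n,\qquad m'=\tr M^{-1}-n .
\]
The eigenvalues $\lambda_i$ of $M$ are positive and their product is $1$. The polynomial $\det(xE-E')/\det E$ has integer coefficients; for $n=7$ this holds because a matrix of odd size that is alternating modulo $2$ has even determinant. So the $\lambda_i$ are algebraic units, and $m,m'$ are integers.

Put $y_i=\lambda_i+\lambda_i^{-1}-2\ge0$, and let $k$ be the number of nonzero $y_i$. Then $k\ge2$, and
\begin{equation}\label{eq:y}
\sum y_i=m+m',\qquad\Big(\frac{\det B}{\det E}\Big)^2=\prod\Big(1+\frac{y_i}4\Big).
\end{equation}
In $E$-orthonormal coordinates, the form $E'-E$ has matrix $M-I$, and it is nonnegative on the roots of $E$. Some root $v$ of $E'$ has $E(v)\ge4$. So the least eigenvalue satisfies $\lambda_{\min}\le1/2$, and in fact $\lambda_{\min}<1/2$ since it is a unit. We write $\Pi$ for the square of the coordinate along an eigenvector for $\lambda_{\min}$.

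\subsection{Two copies of $E_7$}

\begin{lemma}\label{lem:E7}
If $n=7$, then $\det B\ge3$.
\end{lemma}

\begin{proof}
By \eqref{eq:design4} with $Y=M-I$ and $Z=\Pi$, we have $m+2(\lambda_{\min}-1)\ge0$. Thus $m\ge2$, and by symmetry $m'\ge2$.

The elementary symmetric functions $s_1,\dots,s_k$ of the nonzero $y_i$ are positive integers, and $s_1\ge4$. We claim that $s_2\ge4$. If $k=2$, then $y_1=y_2\ge2$. If $k=3$, Newton's inequality gives $s_2^2\ge3s_1s_3\ge12$. If $k\ge4$, the arithmetic-geometric mean inequality gives $s_2\ge\binom k2$. Hence the product in \eqref{eq:y} is at least $1+s_1/4+s_2/16\ge9/4$.
\end{proof}

\subsection{Two copies of $E_8$}

Let $n=8$, and write $(\cdot,\cdot)$ for the scalar product given by $E$. Now $M\in\GL(8,\Z)$, and $E''=EM^{-1}=EE'^{-1}E$ is also an $E_8$-form.

\begin{lemma}\label{lem:trace}
If $\det B\le\Delta$, then $m=m'=4$.
\end{lemma}

\begin{proof}
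By \eqref{eq:design6} with $Y=M-I$ and $Z=\Pi$, we have $3m+12(\lambda_{\min}-1)\ge0$, so $m>2$. The matrices $E^{-1}$ and $E'$ are integral and symmetric with even diagonals, so $m$ is even. Hence $m\ge4$, and likewise $m'\ge4$.

Suppose that $m=4$. Apply \eqref{eq:design6} with $Y=M-I$ and $Z=M^{-1}-I$. Since $YZ=-Y-Z$, the right-hand side equals $32-8m'$, and so $m'=4$. By symmetry, it only remains to exclude the case $m,m'\ge6$.

In that case, put $f(\lambda)=\ln\frac{(1+\lambda)^2}{4\lambda}$. By \eqref{eq:y}, we have $\sum y_i\ge12$ and $\sum f(\lambda_i)\le\ln\Delta^2<\ln6$. If all the $y_i$ were at most $8$, the concavity of $\ln(1+y/4)$ would give $\prod(1+y_i/4)\ge3\cdot2$. So we may assume that $y_1>8$ and, exchanging $E$ and $E'$ if necessary, that $\lambda_1>9$. Then $\sum_{i\ge2}f(\lambda_i)<\ln2$, which implies $1/\lambda_i<6$ for all $i$.

On $]0,6]$, the function $f(x)-x/7$ attains its minimum at $x=3-\sqrt2$, and this minimum exceeds $-0.175$. Since $f(\lambda)=f(1/\lambda)$ and $\sum1/\lambda_i\ge14$, we get
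\[
\sum_{i\ge2}f(\lambda_i)\ge\frac{14-1/9}7-7\times0.175>0.75>\ln2,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:three}
If $m=m'=4$, then one of the following holds.
\newline
1. $k=2$, and there are orthogonal roots $r,s$ of $E$ with $E'(v)=E(v+(v,r)s)$.
\newline
2. $k=4$, the nonzero $y_i$ are equal to $2$, $\det B=9/4$, and the lattice of fixed points of $M$ is isometric to $D_4$.
\newline
3. $k=8$, $M^2-3M+I=0$ and $\det B=\Delta$.
\end{lemma}

\begin{proof}
Let $L_0\subset\Z^8$ be the lattice of fixed points of $M$, and let $L_1\subset\Z^8$ be its orthogonal lattice. Then $L_1$ has rank $k$. Since $E$ is unimodular, $\det L_0=\det L_1$, and orthogonal projection identifies $\Z^8/L_0$ with the dual lattice $L_1^*$. The even form $N=E'+E''-2E$ induces a positive definite form on $L_1^*$, and
\[
\prod_{y_i\ne0}y_i=\det(N|_{L_1^*})\,\det L_1 .
\]
For $k=2,\dots,8$, the least determinant in $\mathcal R_k$ is $d_k=3,4,4,4,3,2,1$ (see \cite{Mar}). Since $\sum y_i=8$, we obtain
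\[
(8/k)^k\ge\prod_{y_i\ne0}y_i\ge d_k^2 .
\]
This excludes $k=5,6,7$. For $k=4$ and $k=8$ it forces equality, which gives cases 2 and 3, because $D_4$ is the only even lattice of rank $4$ and determinant $4$. If $k=3$, the characteristic polynomial of $M$ on $L_1$ is $x^3-7x^2+7x-1$. It vanishes at $1$, which is impossible.

If $k=2$, both nonzero $y_i$ equal $4$. The two determinants above are then integers, at least $3$, with product $16$. So $\det L_1=4$, and $L_1$ has a basis of two orthogonal roots $r,s$. The pair $((v,r),(v,s))$ takes all values in $\Z^2$, hence
\[
E'(v)-E(v)=2\alpha(v,r)^2+2\beta(v,r)(v,s)+2\gamma(v,s)^2
\]
with integers $\alpha,\beta,\gamma$. Evaluating at $r$ and $s$ gives $\alpha,\gamma\ge0$, and $m=4$ gives $\alpha+\gamma=1$. We may assume that $\alpha=1$ and $\gamma=0$. Then $1=\det M=5-4\beta^2$, and changing the sign of $s$ if necessary, $\beta=1$.
\end{proof}

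\subsection{A measure on the common roots}

Put $T=\frac12(E'-E)$. In the next lemma we use $B$-orthonormal coordinates, and $\dd(Z,\R T)$ is the distance for the norm $\|Z\|^2=\tr Z^2$.

\begin{lemma}\label{lem:measure}
In cases 2 and 3 of Lemma \ref{lem:three}, there is a positive measure $\mu$ on the vectors $\omega=r/\sqrt2$, where $r$ is a common root of $E$ and $E'$, with the following properties for every form $Z$. In case 2,
\[
\int Z(\omega)\,d\mu=36\tr Z,\qquad\int Z(\omega)^2\,d\mu\ge6\dd(Z,\R T)^2 .
\]
In case 3, $\int Z(\omega)^2\,d\mu\ge5\dd(Z,\R T)^2$.
\end{lemma}

\begin{proof}
The forms $Y=E''-E$ and $E'-E$ are nonnegative on the roots of $E$. By \eqref{eq:design4}, the mean of their product is $(mm'-2m-2m')/80=0$. So the formula $\int f\,d\nu=480\langle Y(\omega)f(\omega)\rangle$ defines a positive measure $\nu$ carried by the common roots.

Put $z=\tr E^{-1}Z$ and $z'=\tr E'^{-1}Z$. Since $E^{-1}Y=M^{-1}-I$ and $M^{-1}E^{-1}=E'^{-1}$, the identities \eqref{eq:design4} and \eqref{eq:design6} become
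\[
\int Z(\omega)\,d\nu=12(z+z'),\qquad\int Z(\omega)^2\,d\nu=2zz'+4\tr(E'^{-1}ZE^{-1}Z).
\]
Choose the coordinates so that $T=\diag(t_i)$. Then $E=I-T$, $E'=I+T$ and $t_i^2=y_i/(y_i+4)$. With $w_i=1/(1-t_i^2)$, we obtain
\begin{align*}
\int Z(\omega)\,d\nu&=24\sum_iw_iZ_{ii},\\
\int Z(\omega)^2\,d\nu&\ge4\sum_{i,j}w_iw_j(1-t_it_j)Z_{ij}^2-2\Big(\sum_iw_it_iZ_{ii}\Big)^2 .
\end{align*}

In case 3, all the $t_i^2$ equal $1/5$. The coefficient of each $Z_{ij}^2$ is at least $5$, and the last term is $5(\tr TZ)^2/\|T\|^2$. So we can take $\mu=\nu$.

In case 2, four of the $t_i^2$ equal $1/3$ and the others vanish. The coefficient of $Z_{ij}^2$ is $4$ if $t_i=t_j=0$, and it is at least $6$ otherwise. The last term is $6(\tr TZ)^2/\|T\|^2$. Let $\mu$ be the sum of $\nu$ and a mass $2$ at each of the $24$ normalized roots of $L_0\cong D_4$. Let $Z_0$ be the restriction of $Z$ to $\ker T$. By \eqref{eq:design4}, the new masses add $12\tr Z_0$ to the first integral and at least $4\|Z_0\|^2$ to the second. Both assertions follow.
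\end{proof}

\section{The critical lattice}

In this section $\Lambda=g\Z^8\in\mathcal L_8$ is a lattice with $\delta(\Lambda)\ge2/\sqrt5$. We have to show that $\Lambda\in\mathcal Z\Lambda_\I$. Put
\[
P_\pm(v)=\tfrac{\sqrt5}2\,|gv|_\pm^2,\qquad A_t=e^tP_++e^{-t}P_- .
\]
Then
\begin{equation}\label{eq:admissible}
P_+(v)P_-(v)\ge1\quad\text{for all nonzero }v\in\Z^8 .
\end{equation}
Hence $A_t\in\mathcal R_8$ for all $t$. Moreover $\det A_t=\Delta$.

\subsection{Sublattices of rank $7$}

The proof of the next lemma is a simple model for the whole argument.

\begin{lemma}\label{lem:rank7}
For every sublattice $L\subset\Z^8$ of rank $7$ and every $t$,
\[
\det(A_t|_L)\ge486^{1/6}>2.8039 .
\]
\end{lemma}

\begin{proof}
The kernels of $P_+$ and $P_-$ meet $L\otimes\R$ in dimension at least $3$. So in a suitable real basis, $C_t=A_t|_L$ is equal to $\diag(e^tI_3,e^{-t}I_3,\alpha e^t+\beta e^{-t})$. Since the determinant is bounded below on $\mathcal R_7$, both $\alpha$ and $\beta$ are positive. After a shift of time and a rescaling of the basis,
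\[
C_t=\diag(e^tI_3,e^{-t}I_3,\cosh t).
\]
The determinant of $C_t$ on $L$ is then $D_0\cosh t$, for some constant $D_0$. We may assume that $D_0<3$, and we define $\tau>0$ by $D_0\cosh\tau=3$.

For $|t|<\tau$, the form $C_t$ has only one leader, and it is an $E_7$-form. This follows from \eqref{eq:leader}, Theorem \ref{thm:classification}.1 and Lemma \ref{lem:E7}. This leader $F$ is therefore constant, and $\tr C_{\pm\tau}^{-1}F\le7$ by continuity. So $\tr GF\le7$, where
\[
G=\tfrac12(C_\tau^{-1}+C_{-\tau}^{-1})=\diag(\cosh\tau\,I_6,\,1/\cosh\tau).
\]
Hence $1\ge\det GF=2\cosh^5\tau/D_0=486/D_0^6$.
\end{proof}

\subsection{Leaders with an $E_7$ section}

Suppose that $\Z^8=L\oplus\Z v_0$ and that $L$ is equipped with an $E_7$-form. We use this form as the Euclidean structure of $U=L\otimes\R$. Every positive definite form $A$ on $\R^8$ can be written
\[
A(u+xv_0)=A_U(u+xu_A)+h_Ax^2\qquad(u\in U,\ x\in\R),
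\]
with $u_A\in U$ and $h_A>0$. In orthonormal coordinates on $U$, we have $\det A=2h_A\det A_U$. If $F$ is another such form and $F_U=I$, then
\begin{equation}\label{eq:layers}
\tr A^{-1}F=\tr A_U^{-1}+\frac{h_F+\|u_A-u_F\|^2}{h_A}.
\end{equation}

\begin{lemma}\label{lem:section}
Let $A=A_t$ and $h=h_A$. Suppose that $\tr A_U^{-1}+(1+\zeta)/h\le8$ for some $\zeta\ge0$. Then $h\le0.871$, $\zeta\le1/6$, $A_U\le2I$, and
\[
\tr A_U\le12.87-6h-1.8\,\zeta .
\]
\end{lemma}

\begin{proof}
Lemma \ref{lem:rank7} gives $h\le\Delta/2.8039<0.871$. Let $a_1,\dots,a_7$ be the eigenvalues of $A_U$. Adding the equality $\sum\ln a_i+\ln h=\ln(\Delta/2)$ to the hypothesis, we get
\[
\sum\psi(a_i)+\psi(h)+\zeta/h\le0.1995 .
\]
Thus $h>1/2$, and $\sum\psi(a_i)+\zeta/h\le0.1896$ since $\psi(h)>0.0099$. It follows that $a_i<2$ and that $\zeta\le0.1896\times0.871<1/6$. By \eqref{eq:ratio},
\begin{align*}
\tr A_U-7=\sum\ln a_i+\sum\chi(a_i)&\le0.1995-\ln h+1.59\,(0.1896-\zeta/h)\\
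&\le0.501-\ln h-1.8\,\zeta .
\end{align*}
The function $6(1-h)+\ln h$ is decreasing on $[1/2,0.871]$ and exceeds $0.635$ at the right endpoint. So $-\ln h\le5.365-6h$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:noCoxeter}
Every leader of $A=A_t$ is an $E_8$-form.
\end{lemma}

\begin{proof}
By \eqref{eq:leader} and Lemma \ref{lem:perfect}, we only have to exclude a leader $F$ given by \eqref{eq:coxeter}. For this form, $u_F=\epsilon_1$ and $h_F=9/8$. Put $z=u_A-u_F$. By \eqref{eq:layers}, Lemma \ref{lem:section} applies with $\zeta=1/8+\|z\|^2$. Hence $\|z\|^2\le1/24$ and $A_U(z)\le1/12$.

Evaluating $A$ at the lattice vector $\epsilon_j-\epsilon_1+v_0$ gives $A_U(z+\epsilon_j)+h\ge2$. We average over $j$ and obtain
\[
\tr A_U\ge16-8h-8A_U(z)>15-8h .
\]
Since $h<1$, this contradicts Lemma \ref{lem:section}.
\end{proof}

\begin{lemma}\label{lem:nok2}
Two leaders $E,E'$ of $A=A_t$ cannot be in case 1 of Lemma \ref{lem:three}.
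\end{lemma}

\begin{proof}
Suppose that they are. The two forms agree on the lattice $L$ orthogonal to $r$, which is isometric to $E_7$. Choose $v_0\in\Z^8$ with $(v_0,r)=1$. Then $h_E=h_{E'}=1/2$ and $u_{E'}=u_E+s$. Put $z=u_A-u_E-s/2$. Since $\tr A^{-1}E=\tr A^{-1}E'$, formula \eqref{eq:layers} shows that $z$ is orthogonal to $s$. It then shows that Lemma \ref{lem:section} applies with $\zeta=\|z\|^2$.

The Weyl group of $E_8$ is transitive on pairs of orthogonal roots. So we can choose $E$-orthonormal coordinates in which the vectors $e_i\pm e_j$ are roots, $r=e_7+e_8$ and $s=e_7-e_8$. Then $z=\sum_{i\le6}z_ie_i$. Evaluating $A$ at the twelve vectors $e_8\pm e_i=r/2-s/2\pm e_i$ gives
\[
A_U(z\pm e_i)+h\ge2\qquad(i=1,\dots,6).
\]
We add these inequalities with the weights $\frac1{12}\mp\frac15z_i$. The weights have sum $1$, and they are nonnegative because $\|z\|^2\le1/6$. The barycenter of the vectors $\pm e_i$ is $-\frac25z$, and so
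\[
\frac16\sum_{i\le6}A_U(e_i)+\frac15A_U(z)+h\ge2 .
\]
Now $A_U(z)\le2\zeta$ and $A_U(s/\sqrt2)\ge1$. Therefore $\tr A_U\ge13-6h-2.4\,\zeta$. Comparing with Lemma \ref{lem:section}, we get $0.6\,\zeta\ge0.13$, which contradicts $\zeta\le1/6$.
\end{proof}

\subsection{The direction of the flow}

Suppose that $A=A_t$ has two leaders $E,E'$ in case 2 or case 3 of Lemma \ref{lem:three}. We work in $B$-orthonormal coordinates and put
\[
H=A-I,\qquad K=e^tP_+-e^{-t}P_- .
\]
The forms $P_\pm$ have rank $4$ and $A$ is positive definite. Hence $K=A^{1/2}JA^{1/2}$ for some symmetric orthogonal matrix $J$.

Let $r$ be a common root and $\omega=r/\sqrt2$. Then $\omega$ is a unit vector and $H(\omega)\ge0$. Condition \eqref{eq:admissible} reads $A(\omega)^2-K(\omega)^2\ge1$, that is,
\begin{equation}\label{eq:pointwise}
K(\omega)^2\le H(\omega)\,(2+H(\omega)).
\end{equation}

\begin{lemma}\label{lem:nok4}
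Two leaders of $A_t$ cannot be in case 2 of Lemma \ref{lem:three}.
\end{lemma}

\begin{proof}
Suppose that they are, and let $a_1\ge\dots\ge a_8$ be the eigenvalues of $A$. We have $\prod a_i=4\Delta/9>1$, and $\sum\psi(a_i)<0.0817$ by \eqref{eq:leader}. Thus $a_1<1.55$, and by \eqref{eq:ratio},
\[
\tr H=\sum\ln a_i+\sum\chi(a_i)<2.34\times0.0817<0.1912 .
\]
We integrate \eqref{eq:pointwise} against the measure of Lemma \ref{lem:measure} and obtain
\begin{equation}\label{eq:upper}
6\dd(K,\R T)^2\le2.55\times36\tr H<17.6 .
\end{equation}

Let $a=(a_5a_6a_7a_8)^{1/4}$. We claim that $a>\sqrt3/2$. Indeed, if $a<1$, the geometric mean of $a_1,\dots,a_4$ is at least $1/a$, and the convexity of $\psi(e^x)$ gives
\[
4(a+1/a-2)=4\psi(a)+4\psi(1/a)<0.0817 .
\]
The left-hand side exceeds $0.0829$ when $a\le\sqrt3/2$, which proves the claim.

The matrix $T$ has rank $4$. By the Eckart--Young theorem, $\dd(K,\R T)^2$ is at least the sum of the squares of the four smallest singular values of $K$. The product of these four values is at least $a^4$, because the operator norm of $\bigwedge^4K^{-1}$ is at most the square of that of $\bigwedge^4A^{-1/2}$. Hence $\dd(K,\R T)^2\ge4a^2>3$, which contradicts \eqref{eq:upper}.
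\end{proof}

\subsection{End of the proof of Theorem \ref{thm:lattice}}

For a fixed positive definite form $F$, the function $t\mapsto\tr A_t^{-1}F$ is unbounded. So the leader of $A_t$ is not constant, and for some $t$ the form $A=A_t$ has two distinct leaders $E$ and $E'$.

By Lemma \ref{lem:noCoxeter}, they are $E_8$-forms, and $\det B\le\Delta$ by \eqref{eq:leader}. Lemmas \ref{lem:trace}, \ref{lem:three}, \ref{lem:nok2} and \ref{lem:nok4} show that $M^2-3M+I=0$ and $\det B=\Delta$. This is the case of equality in \eqref{eq:leader}, so $A=B$ and $H=0$. By \eqref{eq:pointwise} and Lemma \ref{lem:measure}, $K$ is a multiple of $T$. In $B$-orthonormal coordinates, $K^2=I=5T^2$. Exchanging $E$ and $E'$ if necessary, we have $K=\sqrt5\,T$.

We make $\Z^8$ into an $\oo$-module by letting $\varphi$ act as $M-I$, so that $\varphi^2$ acts as $M$. The inverse different of $\oo$ is generated by the totally positive number $1/(\varphi\sqrt5)$. Since $M$ is self-adjoint for $E$, there is a unique symmetric $\oo$-bilinear form $b$, with values in $\oo$, such that
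\[
(\alpha x,y)=\operatorname{Tr}_{\Q(\sqrt5)/\Q}\frac{\alpha\,b(x,y)}{\varphi\sqrt5}\qquad(\alpha\in\oo).
\]
The form $b$ is totally positive, and it is unimodular because $E$ is. The integer $(\alpha x,x)$ is even for $\alpha=1$ and for $\alpha=\varphi^2$, since $E$ and $E'$ are even. These two elements span $\oo$, so $b(x,x)\in2\oo$. Thus $n(x)=b(x,x)/2$ makes $\Z^8$ a golden module, and
\[
E=\tfrac2{\sqrt5}(\varphi^{-1}n+\varphi n'),\qquad E'=\tfrac2{\sqrt5}(\varphi n+\varphi^{-1}n').
\]
It follows that $A=B=n+n'$ and $K=\sqrt5\,T=n-n'$. In other words, $e^tP_+=n$ and $e^{-t}P_-=n'$. By the theorem of Maass, $\Lambda\in\mathcal Z\Lambda_\I$. \qed

\section{From lattices to matrices}

The relation between the two problems goes back to Davenport \cite{Dav}; see \cite{Kl} for the general statement. We give the short arguments, since we also need the case of equality.

\subsection{The value of the supremum}

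\begin{lemma}\label{lem:limit}
Let $\Lambda\in\mathcal L_8$ with $\kappa(\Lambda)>0$. Then $\{g_t\Lambda:t\ge0\}$ is relatively compact, and every limit point $\Gamma$ of $g_t\Lambda$ as $t\to+\infty$ satisfies $\delta(\Gamma)\ge\kappa(\Lambda)$. In particular $\kappa(\Lambda)\le2/\sqrt5$.
\end{lemma}

\begin{proof}
Let $0<c<\kappa(\Lambda)$. No nonzero vector of $\Lambda$ has $X_+=0$, since its multiples would give $\kappa(\Lambda)=0$. So $|X|_+$ is bounded below on the nonzero vectors with $|X|_-$ bounded. When $|X|_-$ is large, we have $|X|_+|X|_-\ge c$. It follows that for all large $t$, every nonzero $X\in\Lambda$ satisfies $\|g_tX\|^2\ge2c$.

Mahler's criterion now gives the compactness. In the limit, $\|g_sY\|^2\ge2c$ for all nonzero $Y\in\Gamma$ and all $s\in\R$, which means that $\delta(\Gamma)\ge c$. The last assertion follows from Theorem \ref{thm:lattice}.
\end{proof}

Let us show that the bound is sharp. The lattices $g_t\Lambda_\theta$ are dense in $\mathcal L_8$ (see \cite{KM}). So there are matrices $h$ arbitrarily close to the identity such that $h\Lambda_\I=g_t\Lambda_{\theta_1}$ for some $t$ and $\theta_1$. Write
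\[
h=M_{\theta_2}h',\qquad h'=\begin{pmatrix}\alpha&0\\\gamma&\eta\end{pmatrix},
\]
with $h'$ close to the identity. Then $h'\Lambda_\I=g_t\Lambda_\theta$, where $\theta=\theta_1-e^{-t}\theta_2$. The block $\gamma$ has no effect on $\kappa$, because only vectors with $|X|_+\to0$ matter. Therefore, with operator norms,
\[
\kappa(\theta)=\kappa(h'\Lambda_\I)\ge\frac{\delta(\Lambda_\I)}{\|\alpha^{-1}\|\,\|\eta^{-1}\|},
\]
and $\sup_\theta\kappa(\theta)=2/\sqrt5$.

\subsection{Proof of Theorem \ref{thm:isolation}}

This is an isolation argument in the manner of Davenport and Rogers \cite{DR}. The orbit $\mathcal C=\mathcal Z\Lambda_\I$ is compact and the stabilizer of $\Lambda_\I$ is discrete. So there is a neighborhood $\Omega$ of the identity such that every $h\in\Omega$ with $h\mathcal C\cap\mathcal C\ne\emptyset$ belongs to $\mathcal Z$. Choose a small open neighborhood $W$ of the identity with $W^{-1}g_1Wg_{-1}\subset\Omega$.

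For $c>0$ the sets $\{\delta\ge c\}$ are compact, and $\{\delta\ge2/\sqrt5\}=\mathcal C$ by Theorem \ref{thm:lattice}. Hence $\{\delta\ge2/\sqrt5-\varepsilon\}\subset W\mathcal C$ for some small $\varepsilon>0$.

Let $\kappa(\theta)>2/\sqrt5-\varepsilon$. By Lemma \ref{lem:limit}, for all integers $j$ from some $j_0$ on,
\[
g_j\Lambda_\theta\in h_j\mathcal C,\qquad h_j=\begin{pmatrix}\alpha_j&\beta_j\\\gamma_j&\eta_j\end{pmatrix}\in W .
\]
By the choice of $W$, we have $h_{j+1}\in g_1h_jg_{-1}\mathcal Z$. This has two consequences. First, $\alpha_{j_0}^{-1}\alpha_j$ is a similarity. Second, $\beta_{j+1}\eta_{j+1}^{-1}=e\,\beta_j\eta_j^{-1}$, and since this sequence is bounded, $\beta_{j_0}=0$. Projecting on the first factor, we find
\begin{equation}\label{eq:module}
\Z^4\oplus\theta\Z^4=\alpha\,\sigma_+(\I),
\end{equation}
where $\alpha$ is the product of $\alpha_{j_0}$ and a similarity. An $\oo$-basis of $\sigma_+(\I)$ is a basis of $\R^4$. So the right-hand side equals $\alpha_0(\Z^4\oplus\varphi\Z^4)$ for some $\alpha_0\in\GL(4,\R)$. Thus $(I_4,\theta)=\alpha_0(I_4,\varphi I_4)\gamma$ with $\gamma\in\GL(8,\Z)$, which is the required form. \qed

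\subsection{End of the proof of Theorem \ref{thm:hurwitz}}

Suppose that $\kappa(\theta)=2/\sqrt5$. Then all the limit points of $g_t\Lambda_\theta$ lie in $\mathcal C$, and we can choose the matrices $h_j$ above so that they tend to the identity. It follows that $\alpha_{j_0}$ is a similarity, and so is the matrix $\alpha$ in \eqref{eq:module}. The preimage of $\Z^4$ in $\I$ then contradicts the following lemma.

\begin{lemma}
In a golden module $\mathcal M$, no primitive $\Z$-sublattice $L$ of rank $4$ has an orthogonal basis $e_1,\dots,e_4$ with $n(e_1)=\dots=n(e_4)$.
\end{lemma}

\begin{proof}
Let $\nu\ne0$ be the common value. The quotient $\mathcal M/2\mathcal M$ has dimension $4$ over $\oo/2\oo=\mathbb F_4$, and $b$ is nondegenerate on it. The image $\bar L$ of $L$ has $16$ elements, and $b$ vanishes on it. Its $\mathbb F_4$-span is totally isotropic and so has at most $16$ elements. Hence $\bar L$ is a subspace.

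Modulo $2$, the form $n$ takes only the values $0$ and $\nu$ on $\bar L$. It also takes the value $n(\varphi e_1)=\varphi^2\nu$. Therefore $\nu\in2\oo$.

Let $\mathcal M'$ be the preimage of $\bar L$ in $\mathcal M$. On $\mathcal M'$, the form $n$ takes its values in $2\oo$, and the determinant of $b$ is $2^4$ times a unit. So $(\mathcal M',n/2)$ is a golden module. It contains $L$ as a primitive sublattice, with $\nu/2$ in place of $\nu$. By iteration, $\nu$ is divisible by every power of $2$, which is absurd.
\end{proof}

\subsection{Proof of Corollary \ref{cor:quat}}

The order $\mathcal O$ has covolume $D/4$ in $\mathbb H$. So the lattice
\[
\Lambda(\xi)=\{(\xi q-p,q):p,q\in\mathcal O\}
\]
has covolume $D^2/16$. After rescaling, Lemma \ref{lem:limit} gives $\kappa(\Lambda(\xi))\le\frac2{\sqrt5}(D^2/16)^{1/4}=\sqrt{D/5}$.

Suppose that no prime factor of $D$ splits in $\Q(\sqrt5)$. Then $\mathcal O\otimes\Q(\sqrt5)$ is unramified at all finite places. So a maximal order $\mathcal M\supset\mathcal O$ of this algebra is a golden module for the reduced norm. As a right $\mathcal O$-module, $\mathcal M$ is projective of rank $2$, and hence free by Eichler's theorem \cite[\S\S34--35]{Rei}.

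Write $\mathcal M=x_1\mathcal O\oplus x_2\mathcal O$. Let $\sigma_\pm$ be the two embeddings of the algebra in $\mathbb H$ that extend the given embedding of $\mathcal O$, and put $\xi_\pm=\sigma_\pm(x_1^{-1}x_2)$. Then
\[
\sigma_\pm(x_2q-x_1p)=\sigma_\pm(x_1)(\xi_\pm q-p).
\]
For $(p,q)\ne0$, the product of the norms of these two quaternions is at least $1$. When $|q|\to\infty$ and $\xi_+q-p$ stays bounded, we have $|\xi_-q-p|\sim|\xi_+-\xi_-|\,|q|$. Hence $\kappa(\Lambda(\xi_+))\ge1/\rho$, where $\rho=|\sigma_+x_1|\,|\sigma_-x_1|\,|\xi_+-\xi_-|$. The covolume of $(\sigma_+,\sigma_-)\mathcal M$ is equal both to $\sqrt\Delta=25/16$ and to $\rho^4D^2/16$. So $1/\rho=\sqrt{D/5}$. \qed

\section{Miscellaneous questions}

\begin{enumerate}
\item The Leech lattice comes from an even unimodular $\oo$-lattice of rank $12$ whose form $n$ represents no unit \cite{CH}. As in Section 6.1, it gives
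\[
\sup_{\theta\in\M_{12}(\R)}\ \liminf_{\|q\|\to\infty}\|q\|\dd(\theta q,\Z^{12})\ge\frac4{\sqrt5}.
\]
Is this an equality? Our method would need a substitute for Theorem \ref{thm:classification} in dimension $24$.

\item Can the method of leaders, with the help of a computer, determine $H_{2,2}$ and $H_{3,1}$?

\item What is the largest possible $\varepsilon$ in Theorem \ref{thm:isolation}, and which matrices come next?

\item What is the Hurwitz constant of a maximal quaternion order when a prime factor of its discriminant splits in $\Q(\sqrt5)$?
\end{enumerate}

\end{document}
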